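\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tr}{tr}

\begin{document}

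\title{$A_n$-modules and Postnikov systems in stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a stable $\infty$-category with a projective class, such as the category of modules over a ring spectrum. We compare its potential $n$-stages with the length $n+1$ Postnikov systems in its homotopy category. For a DGA over a field, the former are the extendable minimal $A_{n+2}$-modules. The comparison functor is full and bijective on isomorphism classes. It is faithful on maps whose target lifts to a $(2n-1)$-stage, and this bound is optimal. It becomes an equivalence when maps of Postnikov systems are equipped with homotopies. This corrects and generalizes a theorem of Granja and Hollander. We also prove that the triangulated structure determines the category of $n$-stages if and only if $n\leq 1$.
\end{abstract}

\maketitle

\section{Introduction}

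Let $A$ be a differential graded algebra over a field and let $M$ be a graded module over $H_*(A)$. There are two ways of trying to build an $A$-module with homology $M$. One is to extend the action of $H_*(A)$ to a minimal $A_N$-module structure $(m_2,\ldots,m_N)$ for larger and larger $N$. The other, due to Benson, Krause and Schwede \cite[Appendix A]{BKS}, is to assemble a free resolution of $M$ into a sequence of triangles in the derived category, called a Postnikov system.

Granja and Hollander \cite{GH} related the two by a bar construction, and showed that an $A_N$-structure extends one step exactly when its Postnikov system does. Their main theorem \cite[Theorem 1.1]{GH} asserts that this construction is an equivalence from minimal $A_N$-modules to $(N-1)$-Postnikov systems based on the bar resolution. They ask how much of this carries over to abstract stable homotopy theory. We answer that question here.

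Both sides of the comparison have since been generalized. Sagave \cite{Sa} studied Postnikov systems over ring spectra, and Muro and Ravent\'os \cite{MR} organized truncated Postnikov systems into a tower of homotopy categories which uses only the triangulated structure. Given an enhancement, one has instead the interpolation categories of Biedermann \cite{Bi} and the \emph{potential $n$-stages} of Goerss--Hopkins theory, in the form given by Pstr\k{a}gowski--VanKoughnett \cite{PV} and Patchkoria--Pstr\k{a}gowski \cite{PP} (see also \cite{BP}). We know of no earlier comparison of the two kinds of tower as categories.

The theorem of \cite{GH} must be corrected before it can be generalized, because its functor is in general neither faithful nor full (Example \ref{counter}). We therefore pass to homotopy classes of maps, and we consider \emph{extendable} objects, meaning those which extend one more step. No equations are lost in this way, since an $A_{N+1}$-structure is an extendable $A_N$-structure together with an arbitrary map $m_{N+1}$.

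Let $\cC$ be a stable $\infty$-category with a projective class $\cP$, for instance the modules over any ring spectrum with $\cP$ the free modules. Write $\cM_n$ for the homotopy category of $n$-stages and $\Post_{n+1}$ for that of extendable $(n+1)$-Postnikov systems, based on arbitrary resolutions. In the \emph{coherent} variant $\Post^c_{n+1}$, a map comes with a homotopy in each of its squares (Definition \ref{categories}). Our main result is the following.

\begin{thm}\label{main}
For every $n\geq 0$ there is an equivalence $\cM_n\simeq \Post^c_{n+1}$. The resulting functor $\Phi_n\colon \cM_n\to \Post_{n+1}$ has the following properties.
\begin{enumerate}[(a)]
\item It is full and essentially surjective, and its kernel has square zero. In particular it is bijective on isomorphism classes.
\item It is an equivalence if $n\leq 1$. If $n\geq 2$, it is bijective on maps $F\to F'$ whenever $F'$ lifts to a $(2n-1)$-stage.
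\item For every $n\geq 2$, statement (b) is false with $2n-2$ in place of $2n-1$.
\end{enumerate}
\end{thm}

The proof is given in Theorems \ref{coherent} and \ref{triangulated} and Example \ref{sharp}. The two obstruction theories agree in this generality (Proposition \ref{objects}). In the setting of \cite{GH} we identify the stages with $A_N$-modules (Theorem \ref{bar}), and the result reads as follows.

\begin{thm}\label{maindga}
Let $A$ be a DGA over a field and $N\geq 2$. The bar construction is an equivalence from the homotopy category of extendable minimal $A_N$-modules over $H_*(A)$ to $\Post^c_{N-1}\simeq\cM_{N-2}$. The induced functor to $\Post_{N-1}$ is full and bijective on isomorphism classes. It is faithful on maps whose target extends to an $A_{2N-2}$-module, and so is an equivalence for $N\leq 3$. For no $N\geq 4$ can $2N-2$ be replaced by $2N-3$.
\end{thm}

One might hope to recover $\cM_n$ from the triangulated category by some other construction. This is impossible for every $n\geq 2$.

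\begin{thm}\label{nogo}
For every $n\geq 2$ there are pairs $(\cC_1,\cP_1)$ and $(\cC_2,\cP_2)$ whose categories $\cM_n$ are not equivalent, although there is a triangle equivalence of homotopy categories carrying $\cP_1$ to $\cP_2$.
\end{thm}

Benson, Krause and Schwede proved that $M$ is a summand of a realizable module if and only if its first obstruction vanishes. By \cite[Section 3]{GH} this means that $M$ has an $A_4$-structure. That is the case $N=2$ of our last result, which follows from Corollary \ref{retract} and Theorem \ref{bar}.

\begin{thm}\label{mainretract}
An $n$-stage is a retract of a realizable $n$-stage if and only if it lifts to a $(2n+1)$-stage. For a DGA over a field, an extendable $A_N$-module is a retract up to homotopy of the $A_N$-module underlying an $A_\infty$-module if and only if it extends to an $A_{2N}$-module.
\end{thm}

We do not treat the problem for $A_N$-algebras which is also raised in \cite{GH}.

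\subsection{Conventions and Notation}
Gradings are homological. We write $\map(-,-)$ for mapping spectra and $[-,-]$ for their $\pi_0$. We enlarge the universe so that $\cC$ is small. References to \cite{GH} are to the arXiv version.

\subsection{Organization of the paper}
Section 2 introduces stages and cell complexes. Section 3 describes when a stage or a Postnikov system extends. Section 4 compares the two categories, and Section 5 treats $A_N$-modules. The appendix constructs the triangle equivalences needed for Theorem \ref{nogo}.

\section{Potential stages}

In this section we recall potential stages, adapting \cite{PV,PP} to a projective class, and collect the facts about cell complexes that we need.

Let $\cT$ be the homotopy category of $\cC$. By a \emph{projective class} (cf.\ \cite{Ch}) we mean a full subcategory $\cP\subset\cC$, closed under finite sums and $\Sigma^{\pm1}$, such that every $Y\in\cC$ receives a map from some $P\in\cP$ for which $[Q,P]\to[Q,Y]$ is onto for all $Q\in\cP$. Put $H(Y)=[-,Y]|_{\cP}$, and let $\cA$ be the category of functors which are cokernels of maps $H(P_1)\to H(P_0)$ with $P_i\in\cP$. Applying the defining property to fibers shows that $H(Y)\in\cA$ and that $\cA$ is closed under kernels and cokernels. When $\cP$ is the class of free modules over a ring spectrum $A$, the category $\cA$ is that of graded $\pi_*A$-modules and $H=\pi_*$.

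Let $\cS$ be the stable $\infty$-category of functors from $\cP^{op}$ to spectra which preserve finite sums, with the pointwise $t$-structure. For $Y\in\cC$ set
\[ yY=\map(-,Y)|_{\cP},\qquad \nu Y=\tau_{\geq 0}\,yY. \]
Connective objects of $\cS$ are the same as product preserving presheaves of spaces on $\cP$ \cite[C.1.5]{Lu}. The Yoneda lemma therefore gives $\map(\nu P,F)\simeq F(P)$ for $P\in\cP$.

Write $F\sh r=F\circ\Sigma^r$ and $\Theta F=\Sigma F\sh1$. Applying $F$ to the pushout square defining $\Sigma P$ gives a natural map
\[ t\colon \Theta F\to F, \]
which is an equivalence for $F=yY$. Its iterates are denoted $t^r\colon\Theta^rF\to F$.

\begin{defn}
For $0\leq n\leq\infty$, an \emph{$n$-stage} is an object $F\in\cS$ with homotopy in degrees $0\leq i\leq n$, such that $\pi_0F\in\cA$ and $t\colon\pi_{i-1}F\sh1\to\pi_iF$ is an isomorphism for $1\leq i\leq n$. We write $\cM_n$ for the full subcategory of $n$-stages in the homotopy category of $\cS$.

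An $n$-stage \emph{lifts to an $l$-stage} if it is equivalent to $\tau_{\leq n}G$ for an $l$-stage $G$. It is \emph{realizable} if it is equivalent to $\tau_{\leq n}\nu Y$ for some $Y\in\cC$.
\end{defn}

A map to a stage which is onto on $\pi_0$ is onto on every $\pi_i$. A map of $n$-stages which is bijective on $\pi_0$ is an equivalence.

\begin{lemma}\label{periodic}
Let $G$ be an $l$-stage and $0\leq r\leq l$. Then $t^r$ induces a natural equivalence $\Theta^r\tau_{\leq l-r}G\simeq\tau_{\geq r}G$. If $W$ is connective, a map $g\colon W\to G$ satisfies $gt^r=0$ if and only if the composite $W\to G\to\tau_{\leq l-r}G$ is zero.
\end{lemma}
\begin{proof}
The first claim is checked on homotopy groups. For the second, note that $gt^r=t^r\Theta^r(g)$ and $[\Theta^rW,G]=[\Theta^rW,\tau_{\geq r}G]$.
\end{proof}

Since $\map(\nu P,yY)\simeq\map(P,Y)$, the left adjoint $\rho$ of $y$ is defined on the smallest stable subcategory of $\cS$ containing the objects $\nu P$. It is exact, and $\rho\nu P=P$.

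\begin{defn}
A \emph{cell complex of length $l$} in $\cC$ is a diagram $X_0\to\cdots\to X_l$ such that $X_k/X_{k-1}\simeq\Sigma^kP_k$ with $P_k\in\cP$, where $X_{-1}=0$. A cell complex $U$ in $\cS$ is defined in the same way, with $U_k/U_{k-1}\simeq\Sigma^k\nu P_k$.
\end{defn}

A cell complex in $\cC$ gives triangles
\begin{equation}\label{triangles}
\Sigma^{k-1}P_k\xrightarrow{\alpha_k}X_{k-1}\xrightarrow{\iota_k}X_k\xrightarrow{q_k}\Sigma^kP_k,
\end{equation}
and the maps $d_k=\Sigma^{1-k}(q_{k-1}\alpha_k)$ make $H(P_\bullet)$ a chain complex in $\cA$. We use the same letters for cell complexes in $\cS$. Part (c) below is the usual spiral exact sequence (cf.\ \cite{Bi}).

\begin{lemma}\label{cells}
Let $U$ be a cell complex of length $l$ in $\cS$ and let $X=\rho U$.
\begin{enumerate}[(a)]
\item For a diagram $D=(D_0\to\cdots\to D_l)$ in $\cS$, the spectrum $\map(U,D)$ has a finite filtration with quotients $\Sigma^{-k}D_k(P_k)$. In particular $[U_l,G]=0$ for $G\in\cS_{\geq l+1}$.
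\item The cofiber of the unit $U_k\to yX_k$ lies in $\cS_{\leq k-1}$. Thus the unit is bijective on $\pi_i$ for $i\geq k$ and injective for $i=k-1$.
\item If $H_i$ denotes the homology of $H(P_\bullet)$, there is an exact sequence
\[ \cdots\to H_{i+1}\to\pi_{i-1}U_l\sh1\xrightarrow{t}\pi_iU_l\to H_i\to\cdots. \]
\item The functor $\rho$ is an equivalence between the $\infty$-categories of cell complexes of length $l$ in $\cS$ and in $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The diagram $U$ is an iterated extension of the diagrams which are zero in positions $<k$ and constant at $\Sigma^k\nu P_k$ from position $k$ on. These corepresent the stated quotients. For the last claim take $D$ constant.

(b) The cofiber is an iterated extension of the objects $\Sigma^j\tau_{\leq-1}yP_j$ with $j\leq k$.

(c) The cofiber of $t$ on $\nu P$ is $H(P)$, in degree $0$. So the cofiber of $t$ on $U_l$ is filtered with quotients $\Sigma^kH(P_k)$, and its homotopy groups are the $H_i$.

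(d) Let $U'$ be another cell complex. By (a) and (b), the cofiber of
\[ \map(U,U')\to\map(U,y\rho U')=\map(\rho U,\rho U') \]
has homotopy only in negative degrees. Hence $\rho$ is an equivalence on mapping spaces. A cell complex in $\cC$ lifts one step at a time, because (b) lifts each $\alpha_k$ to a map $\Sigma^{k-1}\nu P_k\to U_{k-1}$.
\end{proof}

From now on $U$ and $U'$ denote the lifts to $\cS$ of cell complexes $X$ and $X'$.

\section{The obstruction to extending a Postnikov system}

In this section we show that stages and Postnikov systems pose the same extension problem. We then show that up to $n+1$ successive extensions of an $n$-stage are governed by the splitting of a single map.

\begin{defn}
An \emph{$l$-Postnikov system} for $M\in\cA$, with $l\geq1$, consists of triangles \eqref{triangles} in $\cT$ for $0\leq k\leq l$, with $X_{-1}=0$ and $P_k\in\cP$, and an augmentation making
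\[ H(P_l)\to\cdots\to H(P_0)\to M\to0 \]
exact. It is \emph{extendable} if it is the initial part of an $(l+1)$-Postnikov system.
\end{defn}

The objects called $Y_k$ in \cite{BKS,GH} are our $\Sigma^{-k}X_k$. Every Postnikov system is isomorphic to the one underlying a cell complex in $\cC$, obtained by taking successive cofibers. We call such cell complexes Postnikov systems too. For $k\geq1$ the map $H(X_0)\to H(X_k)$ factors through a map $M\to H(X_k)$. Part (d) below is contained in \cite[Lemma A.12]{BKS} in the setting of that paper.

\begin{prop}\label{objects}
For a cell complex $X$ of length $n+1$ in $\cC$, put $F(X)=\tau_{\leq n}U_{n+1}$.
\begin{enumerate}[(a)]
\item $F(X)$ is an $n$-stage if and only if $X$ is an extendable Postnikov system. It is then a Postnikov system for $M=\pi_0F(X)$.
\item Every $n$-stage is equivalent to some $F(X)$.
\item For $n\leq l<\infty$, an $n$-stage $F(X)$ lifts to an $l$-stage if and only if $X$ extends to an $(l+2)$-Postnikov system.
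\item In any $(k+1)$-Postnikov system for $M$, the image of $H(X_k)\to H(X_{k+1})$ is the image of $M$. If $k\geq1$, then $M\to H(X_k)$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Attaching $(n+2)$-cells does not change $F(X)$. If they can be attached so that $H_i=0$ for $1\leq i\leq n+1$, then Lemma \ref{cells}(c) shows that $F(X)$ is a stage with $\pi_0=H_0$.

Conversely, suppose that $F(X)$ is a stage. By Lemma \ref{cells}(b), $\pi_{n+1}U_{n+1}$ lies in $\cA$, so it can be killed by attaching some $\Sigma^{n+2}\nu P_{n+2}$. On the resulting object $U_{n+2}$, the map $t$ is injective on $\pi_i$ for $i\leq n$ and onto for $1\leq i\leq n+1$. By Lemma \ref{cells}(c), $H_i=0$ for $1\leq i\leq n+1$.

(b), (c) Let $G$ be an $l$-stage and $k\leq l$. Suppose that $\phi\colon U_k\to G$ is bijective on $\pi_i$ for $i<k$ and onto on $\pi_0$, hence on every $\pi_i$. The kernel of $\pi_k\phi$ lies in $\cA$ by Lemma \ref{cells}(b). Attach $\Sigma^{k+1}\nu P_{k+1}$ so as to kill exactly this kernel. Then $\phi$ extends to $U_{k+1}$, and the extension is bijective on $\pi_i$ for $i\leq k$. Repeating this, we reach $\tau_{\leq l}U_{l+1}\simeq G$.

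For (b), start from a map $\nu P_0\to G$ which is onto on $\pi_0$. For (c), if $G$ lifts $F(X)$, start from a lift to $G$ of the map $U_{n+1}\to F(X)$, which exists by Lemma \ref{cells}(a), and then apply (a). The converse in (c) follows directly from (a).

(d) The first claim is clear for $k=0$. For $k\geq1$ and $x\in H(X_k)$, the cycle $q_kx$ equals $q_k\alpha_{k+1}w$ for some $w$. Then $x-\alpha_{k+1}w$ comes from $H(X_{k-1})$ and has the same image as $x$ in $H(X_{k+1})$, so induction applies. Up to a shift, $M\to H(X_k)$ is the composite
\begin{equation}\label{inject}
\pi_0U_k\sh{k-1}\xrightarrow{t^{k-1}}\pi_{k-1}U_k\to\pi_{k-1}yX_k.
\end{equation}
The first map is bijective by (a), and the second is injective by Lemma \ref{cells}(b).
\end{proof}

Let $F=F(X)$ be an $n$-stage and put $E=\nu X_{n+1}$. The unit gives a map $u\colon U_{n+1}\to E$, and hence a map to a realizable stage
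\[ \eta=\tau_{\leq n}u\colon F\to\tau_{\leq n}E. \]
On $\pi_0$ this is the inclusion $M\to H(X_{n+1})$, whose failure to split is the obstruction of \cite{BKS}. The next result is analogous to the criterion of Auslander, Ding and Solberg \cite{ADS} for the weak lifting of modules.

\begin{thm}\label{doubling}
Let $0\leq j\leq n$. Then $F$ lifts to an $(n+j+1)$-stage if and only if $\tau_{\leq j}\eta$ has a left inverse.
\end{thm}
\begin{proof}
By Lemma \ref{cells}(b) and Lemma \ref{periodic},
\[ \tau_{\geq n+1}U_{n+1}\simeq\tau_{\geq n+1}E\simeq\Theta^{n+1}E. \]
By naturality of $t$, this identifies $t^{n+1}\colon\Theta^{n+1}U_{n+1}\to\tau_{\geq n+1}U_{n+1}$ with $\Theta^{n+1}u$. A left inverse of $\tau_{\leq j}\eta$ is the same as a map $r\colon E\to\tau_{\leq j}F$ such that $ru$ is the truncation map.

Let $G$ be an $(n+j+1)$-stage lifting $F$, and lift $U_{n+1}\to F$ to $\phi\colon U_{n+1}\to G$. We have $\tau_{\geq n+1}G\simeq\Theta^{n+1}\tau_{\leq j}F$, so $\tau_{\geq n+1}\phi=\Theta^{n+1}r$ for a map $r\colon E\to\tau_{\leq j}F$. Since $\phi$ commutes with $t^{n+1}$, the composite $ru$ is the truncation map.

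Conversely, given $r$, let $G$ be the pushout of
\[ U_{n+1}\longleftarrow\Theta^{n+1}E\xrightarrow{\ \Theta^{n+1}r\ }\Theta^{n+1}\tau_{\leq j}F. \]
Then $\tau_{\leq n}G\simeq F$ and $\tau_{\geq n+1}G\simeq\Theta^{n+1}\tau_{\leq j}F$. For $0\leq i\leq j$, the map $t^{n+1}\colon\pi_iG\sh{n+1}\to\pi_{n+1+i}G$ is a shift of $\pi_i(ru)$, so it is bijective. Since $F$ is a stage, it follows that $t^i\colon\pi_0G\sh i\to\pi_iG$ is bijective for $0\leq i\leq n+j+1$. Thus $G$ is a stage.
\end{proof}

\begin{cor}\label{retract}
An $n$-stage is a retract in $\cM_n$ of a realizable one if and only if it lifts to a $(2n+1)$-stage.
\end{cor}
\begin{proof}
Given a map $F\to\tau_{\leq n}\nu Y$, its restriction to $U_{n+1}$ lifts to $\nu Y$, and the lift factors through $u$ by adjunction. So the given map factors through $\eta$. Hence $F$ is a retract of a realizable stage if and only if $\eta$ has a left inverse. Now take $j=n$ in Theorem \ref{doubling}.
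\end{proof}

\section{Stages and Postnikov systems}

In this section we turn to maps and prove Theorems \ref{main} and \ref{nogo}.

\begin{defn}\label{categories}
Let $X$ and $X'$ be extendable $(n+1)$-Postnikov systems.

A \emph{map} $f\colon X\to X'$ consists of maps $f_k\colon X_k\to X'_k$ and $P_k\to P'_k$ in $\cT$ forming maps of the triangles \eqref{triangles}. It is \emph{null homotopic} if for each $k\leq n$ we have $f_k=\alpha'_{k+1}h_kq_k$ for some $h_k\colon\Sigma^kP_k\to\Sigma^kP'_{k+1}$.

A \emph{coherent map} is a homotopy class of maps of diagrams $X\to X'$ in $\cC$. It is \emph{null homotopic} if the induced map of diagrams
\begin{equation}\label{shifted}
(X_0\to\cdots\to X_n)\longrightarrow(X'_1\to\cdots\to X'_{n+1})
\end{equation}
is homotopic to zero.

In both cases the null homotopic maps form an ideal. The quotient categories are denoted $\Post_{n+1}$ and $\Post^c_{n+1}$ respectively.
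\end{defn}

The indexing category of a cell complex is free on a linear quiver. A coherent map is therefore specified by maps $X_k\to X'_k$ and one homotopy in each of the $n+1$ squares. The proof of the next result follows Whitehead's description of $n$-types by cell complexes \cite{Wh}.

\begin{thm}\label{coherent}
The assignment $X\mapsto F(X)$ is an equivalence $\Post^c_{n+1}\to\cM_n$.
\end{thm}
\begin{proof}
By Lemma \ref{cells}(d), coherent maps $X\to X'$ correspond to elements $f\in[U,U']$, so the assignment is functorial. It is essentially surjective by Proposition \ref{objects}. Write $F=F(X)$ and $F'=F(X')$. Since $F'$ is $n$-truncated, we have
\begin{equation}\label{restrict}
[F,F']=[U_{n+1},F']\subset[U_n,F'].
\end{equation}
Regard $F'$ as a constant diagram. For $k\leq n+1$ the fiber of $U'_k\to F'$ lies in $\cS_{\geq k}$. By Lemma \ref{cells}(a), the fiber of $\map(U,U')\to\map(U_{n+1},F')$ is connective. So every map $F\to F'$ comes from a coherent map.

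Now let $U^-=(U_0\to\cdots\to U_n)$ and $U^+=(U'_1\to\cdots\to U'_{n+1})$, and consider
\[ \map(U_n,F')\longleftarrow\map(U^-,U^+)\longrightarrow\map(\rho U^-,\rho U^+). \]
By Lemma \ref{cells}(a) and (b), the left map has $1$-connective fiber and the right map has $0$-truncated cofiber. Both are therefore injective on $\pi_0$. The element of the middle term defined by $f$ goes on the left to the restriction of the induced map $F\to F'$, and on the right to \eqref{shifted}. By \eqref{restrict}, $f$ induces zero in $\cM_n$ if and only if it is null homotopic.
\end{proof}

The proof shows that if $f\colon U\to U'$ is null homotopic, then $\iota'_{k+1}f_k=0$ in $\cS$ for $k\leq n$. So $f_k=\alpha'_{k+1}h$ for some $h\colon U_k\to\Sigma^k\nu P'_{k+1}$. By Lemma \ref{cells}(a), $h$ vanishes on $U_{k-1}$, and hence factors through $q_k$. Applying $\rho$, we see that forgetting the homotopies defines a functor
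\[ \Phi_n\colon\cM_n\simeq\Post^c_{n+1}\to\Post_{n+1}. \]
These functors commute with truncation as $n$ varies.

\begin{thm}\label{triangulated}
Statements (a) and (b) of Theorem \ref{main} hold.
\end{thm}
\begin{proof}
The functor $\Phi_n$ is essentially surjective because every Postnikov system comes from a cell complex. Given a map $f$ of Postnikov systems, choose homotopies in its squares. The resulting coherent map may induce different maps on the $P_k$, but it has the same components $f_k$. Its difference from $f$ is thus null homotopic, and $\Phi_n$ is full.

We next prove (b). A null homotopic map induces zero on $M$, which settles the case $n=0$. Let $n\geq1$ and let $G$ be a $(2n-1)$-stage lifting $F'$. For $n=1$ we can always take $G=F'$. Lift $U'_{n+1}\to F'$ to $\phi\colon U'_{n+1}\to G$.

Suppose that $f\colon U\to U'$ is killed by $\Phi_n$, so that $\rho f_n=\alpha'_{n+1}h_nq_n$. The map $h_n$ lifts to a map $\tilde h\colon\Sigma^n\nu P_n\to\Sigma^n\nu P'_{n+1}$. Then
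\[ g=f_n-\alpha'_{n+1}\tilde hq_n\colon U_n\to U'_n \]
satisfies $\rho g=0$ and $\iota'_{n+1}g=\iota'_{n+1}f_n$. The first equation says that $g$ factors through the fiber of $U'_n\to yX'_n$, which lies in $\cS_{\leq n-2}$ by Lemma \ref{cells}(b). As $\Theta^{n-1}U_n\in\cS_{\geq n-1}$, we get $gt^{n-1}=0$. Apply Lemma \ref{periodic} to $\phi\iota'_{n+1}g$, with $l=2n-1$ and $r=n-1$. It shows that the composite $U_n\to\tau_{\leq n}G=F'$ is zero. By \eqref{restrict}, $f$ is zero in $\cM_n$. This proves (b).

Finally let $f\colon F\to F'$ and $f'\colon F'\to F''$ lie in the kernel of $\Phi_n$, with $n\geq1$, and put $k=\lfloor n/2\rfloor$. Since $n\geq2k-1$, statement (b) for $\Phi_k$ gives $\tau_{\leq k}f=0$ and $\tau_{\leq k}f'=0$. So $f$ factors through $\tau_{\geq k+1}F'$. Also $\tau_{\geq k+1}f'=\Theta^{k+1}\tau_{\leq n-k-1}f'$ vanishes, because $n-k-1\leq k$. Thus $f'f=0$. A full additive functor with nilpotent kernel is injective on isomorphism classes, which completes (a).
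\end{proof}

\begin{example}\label{sharp}
Let $V$ be a discrete valuation ring with uniformizer $z$, let $m\geq3$, and put $L=V/z^m$ and $J_a=V/z^a$. The $L$-modules form a model category in which the cofibrations are the injections, the fibrations are the surjections, and the homotopy category is the stable module category \cite[Theorem 2.2.12]{Ho}. Let $\cC(V,m)$ be the full subcategory of its underlying $\infty$-category on the finitely generated modules. Let $\cP$ consist of the finite sums of copies of $J_1$ and $\Sigma J_1=J_{m-1}$. This is a projective class, as the groups of maps have finite length.

The graded endomorphism ring of $J_1$ has length one in each degree. Its nonzero elements of even degree are invertible. Products of odd elements vanish, since every composite $J_1\to J_{m-1}\to J_1$ does. Consider the cell complex
\[ J_1\subset J_2\subset\cdots\subset J_m,\qquad X_k=J_{k+1}. \]
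Each $d_k$ is a shift of the nonzero odd element classifying the extension $J_2$. So $H(P_\bullet)$ is exact and this is an $(m-1)$-Postnikov system. For $n\leq m-3$ it defines an $n$-stage $F$ which lifts to an $(m-3)$-stage.

We claim that \emph{multiplication by $z^n$ is a nonzero endomorphism of $F$}. For this endomorphism, \eqref{shifted} is a nonzero map of diagrams of modules
\[ (J_1\subset\cdots\subset J_{n+1})\longrightarrow D=(J_2\subset\cdots\subset J_{n+2}), \]
and its source is projectively cofibrant. For $0\leq k\leq n$, let $Q^k$ be the diagram which is zero in positions $<k$ and constant at $L$ from position $k$ on. Sending $1$ to a generator of $D_k=J_{k+2}$ defines a map $Q^k\to D$, and $\bigoplus_kQ^k\to D$ is a fibration. If our map were homotopic to zero, it would lift along this fibration. But a map from the source to $Q^k$ kills $J_k$. Its image is therefore annihilated by $z^{n+1-k}$, so it lies in $z^{m-n-1+k}L\subset z^{k+2}L$ and goes to zero in $D$. Hence there is no lift, and the claim follows from Theorem \ref{coherent}.

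On the other hand, $z^a$ kills $J_a$, and $z^{m-a}\colon J_a\to J_a$ factors through $L$. So $z^{\lfloor m/2\rfloor}$ acts as zero on $\cT$. Take $n\geq2$ and $m=2n+1$. Then $F$ lifts to a $(2n-2)$-stage, and its nonzero endomorphism $z^n$ induces the zero map of Postnikov systems. This proves Theorem \ref{main}(c). Since the induced map is zero, and not only null homotopic, no other homotopy relation would help.

The same argument applies to the category of all $L$-modules, with arbitrary sums allowed in $\cP$. For $V=\Bbbk[[z]]$ with $\Bbbk$ a field, this is the derived category of the DGA over $\Bbbk$ considered in \cite[Section 7]{BKS} and \cite[Example 3.6]{GH}.
\end{example}

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $p$ be a prime, let $\mathbb W$ be the ring of Witt vectors of $\overline\F_p$, and put
\[ V_1=\overline\F_p[[z]],\qquad V_2=\mathbb W[[z]]/(p-z^n),\qquad\cC_i=\cC(V_i,n+3). \]
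With $m=n+3$, we have $n\geq\lfloor m/2\rfloor$ for $n\geq2$. Moreover $m\leq6$ for $n\leq3$, and $n\geq\lfloor2m/3\rfloor$ for $n\geq4$. So Proposition \ref{close} gives a triangle equivalence preserving each $J_a$, and hence the projective classes. By Theorem \ref{coherent}, $p$ annihilates every map of $n$-stages for $\cC_1$. For $\cC_2$, Example \ref{sharp} gives an $n$-stage with $p\cdot\id_F=z^n\neq0$. An equivalence between additive categories is additive, so the two categories $\cM_n$ are not equivalent.
\end{proof}

\section{The bar construction}

In this section $A$ is a DGA over a field, $\cC$ is its derived $\infty$-category of right modules and $\cP$ is the class of free modules. We identify the stages with $A_N$-modules, and then explain why the statement in \cite{GH} has to be modified.

Fix a minimal $A_\infty$-structure on $R=H_*(A)$ and a quasi-isomorphism $R\to A$ inducing the identity on homology. We use the coalgebra description of these structures \cite{Ke}. Let $C=\bigoplus_k(sR)^{\otimes k}$ be the bar coalgebra, where $s$ is the suspension, and let $C_l$ be the span of the words of length at most $l$. The quasi-isomorphism is a twisting cochain $C\to A$.

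For a graded $R$-module $M$ put $W_k=M\otimes(sR)^{\otimes k}$. A comodule map $g\colon M\otimes C_l\to M'\otimes C_l$ is freely determined by its components $g_{k+1}\colon W_k\to M'$ for $0\leq k\leq l$. Similarly, operations $m_2,\ldots,m_{l+1}$ on $M$, with $m_2$ the given unital action, determine a coderivation $b$ of $M\otimes C_l$. They form a minimal $A_{l+1}$-structure when $b^2=0$. An $A_{l+1}$-map is a comodule map of degree $0$ with $\partial g=0$, where $\partial$ denotes the graded commutator with the differentials.

\begin{defn}
An $A_{n+2}$-map is \emph{null homotopic} if its restriction to $M\otimes C_n$ equals $\partial h$ for a comodule map $h$. The \emph{homotopy category of extendable $A_{n+2}$-modules} is the quotient by these maps.
\end{defn}

The bar construction of \cite[Section 4]{GH} is, up to sign conventions, the twisted tensor product $B_l(M)=M\otimes C_l\otimes A$. Its operator $\partial$ is defined for any operations $m_j$, and $\partial^2=b^2\otimes1$. For a comodule map we put $B(g)=g\otimes1$, so that $\partial B(g)=B(\partial g)$. We identify $W_k$ with $W_k\otimes1\subset B_k(M)$. In particular $M=W_0\subset B_0(M)$. We will use two consequences of the definition.
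\begin{enumerate}[(i)]
\item By minimality, $\partial W_k\subset B_{k-1}(M)$.
\item If $g$ vanishes on $M\otimes C_{k-1}$, then $B(g)$ vanishes on $B_{k-1}(M)$, and on $W_k$ it equals $g_{k+1}\colon W_k\to M'\subset B_0(M')$.
\end{enumerate}
For an $A_{l+1}$-module, $B_0(M)\subset\cdots\subset B_l(M)$ is a projectively cofibrant diagram. It is an $l$-Postnikov system for $M$ whose chain complex is the bar resolution \cite[Theorem 5.3]{GH}. The next lemma is one direction of \cite[Theorem 5.5]{GH}.

\begin{lemma}\label{extend}
Let $M$ be an $A_{k+1}$-module such that $M\to H(B_k(M))$ is injective. Then every choice of $m_{k+2}$ makes $M$ an $A_{k+2}$-module.
\end{lemma}
\begin{proof}
The comodule map $e=b^2$ on $M\otimes C_{k+1}$ vanishes on $M\otimes C_k$. For $w\in W_{k+1}$, properties (i) and (ii) show that $e_{k+2}(w)=\partial(\partial w)$ is an element of $M$ which bounds in $B_k(M)$. Hence $e=0$.
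\end{proof}

\begin{lemma}\label{straighten}
Let $j\geq0$, let $M$ be an $A_{l+1}$-module and let $M'$ be an $A_{l+j+2}$-module. Let $f\colon B_l(M)\to B_{l+j}(M')$ be a homogeneous $A$-linear map which raises filtration by at most $j$. Suppose that $\partial f=B(e)$ for a comodule map $e$. Then
\[ f=B(g)+\partial h \]
for a comodule map $g$ and an $A$-linear map $h$ raising filtration by at most $j+1$. Consequently $e=\partial g$.
\end{lemma}
\begin{proof}
Suppose that $f$ vanishes on $B_{k-1}(M)$, where $0\leq k\leq l$. Then $e$ vanishes on $M\otimes C_{k-1}$. For $w\in W_k$, properties (i) and (ii) give $\partial(f(w))=e_{k+1}(w)\in M'$. The map $M'\to H(B_{k+j}(M'))$ is injective, by Proposition \ref{objects}(d) if $k+j\geq1$ and trivially if $k+j=0$. So $f(w)$ is a cycle. By Proposition \ref{objects}(d) again, for $w$ in a basis of $W_k$ we can write
\[ f(w)=g_{k+1}(w)+\partial(h(w)),\qquad g_{k+1}(w)\in M',\quad h(w)\in B_{k+j+1}(M'). \]
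Let the other components of $g$ be zero, and let $h$ vanish on the other $W_i$. Then $f-B(g)-\partial h$ vanishes on $B_k(M)$. It still raises filtration by at most $j$, since $h$ takes values in $B_{k+j+1}(M')$, and its boundary is $B(e-\partial g)$. The formula for $f$ follows by induction on $k$. The last claim holds because $B$ is injective on comodule maps.
\end{proof}

\begin{thm}\label{bar}
The bar construction is an equivalence from the homotopy category of extendable $A_{n+2}$-modules to $\Post^c_{n+1}\simeq\cM_n$. For $n\leq l<\infty$, such a module extends to an $A_{l+3}$-module if and only if its stage lifts to an $l$-stage. It extends to an $A_\infty$-module if and only if its stage is realizable.
\end{thm}
\begin{proof}
By cofibrancy, coherent maps between bar constructions are filtered chain maps up to filtered chain homotopy. Such a map is null homotopic in the sense of Definition \ref{categories} if and only if its restriction to $B_n(M)$ is the boundary of a map raising filtration by at most $1$. So the functor is well defined. Choose an $A_{n+3}$-structure extending that of the target $M'$. Lemma \ref{straighten} with $(l,j)=(n+1,0)$ and $e=0$ shows that the functor is full. The same lemma with $(l,j)=(n,1)$ shows that it is faithful.

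Now let $G$ be an $l$-stage, where $l\leq\infty$, and put $M=\pi_0G$. Suppose given an $A_{k+1}$-structure on $M$, with $k\geq1$, and a map $\phi\colon U_k\to G$ inducing the identity on $\pi_0$. Here $U$ is the lift of the bar construction. If $k\leq l$, then Lemma \ref{cells}(b) identifies $\pi_k\phi$ with a shift of an $R$-linear map
\[ r\colon H(B_k(M))\to M. \]
Since $\phi$ commutes with $t^k$, this is a left inverse of $M\to H(B_k(M))$. By Lemma \ref{extend} we may choose $m_{k+2}$ freely. Changing it adds an arbitrary map $W_{k+1}\to M$ to the attaching map $w\mapsto\partial w$. We can therefore arrange that $r[\partial w]=0$ for all $w\in W_{k+1}$, and then $\phi$ extends to $U_{k+1}$.

If $l=\infty$, this process produces an $A_\infty$-structure. Otherwise it stops at $k=l+1$. At that point the first map of \eqref{inject} is injective, because its composite with $\pi_l\phi$ is bijective. So $M\to H(B_{l+1}(M))$ is injective, and the $A_{l+2}$-structure is extendable by Lemma \ref{extend}. Finally $\tau_{\leq l}\phi$ is a map of $l$-stages which is bijective on $\pi_0$, so it is an equivalence.

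The process can always be started at $k=1$. Indeed, the action $M\otimes R\to M$ defines a map $U_0\to G$, and this extends to $U_1$ by associativity. Taking $l=n$ proves essential surjectivity. If $G$ lifts the stage of a given extendable $A_{n+2}$-module, we can instead start at $k=n+1$, with a lift to $G$ of $U_{n+1}\to\tau_{\leq n}G$. This proves the two ``if'' statements, the second with $G=\nu Y$.

The converse for finite $l$ is Proposition \ref{objects}(c). For an $A_\infty$-module put $Y=\bigcup_kB_k(M)$. Then $H(Y)=M$ by Proposition \ref{objects}(d), so $U_{n+1}\to\nu Y$ induces an equivalence of $n$-stages.
\end{proof}

With $N=n+2$, Theorem \ref{maindga} now follows from Theorem \ref{main} and the last paragraph of Example \ref{sharp}. The second half of Theorem \ref{mainretract} follows from Corollary \ref{retract}.

\begin{example}\label{counter}
In \cite[Theorem 5.8]{GH} it is claimed that $A_N$-maps correspond bijectively to maps of Postnikov systems based on the bar resolution, with no homotopy relation and no extendability assumption. Both halves of this claim fail.

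\emph{Injectivity.} Let $h$ be a comodule map of degree $1$ such that $h_1$ is not $R$-linear. Then $g=\partial h$ is an $A_N$-map with $g_1=0$ and $g_2\neq0$. On every $B_k(M)$ we have $B(g)=\partial B(h)$. So $g$ induces the zero map of Postnikov systems.

\emph{Surjectivity.} Let $M$ be a module with no $A_4$-structure, such as the one in \cite[Example 3.6]{GH} for $\Bbbk[z]/z^3$. Let $X$ be its $1$-Postnikov system based on the bar resolution, and put $Z=\ker H(d_1)$. By Theorems \ref{doubling} and \ref{bar}, the sequence
\begin{equation}\label{nonsplit}
0\to M\to H(X_1)\to Z\sh{-1}\to0
\end{equation}
does not split. Let $M'=\ker(H(P_0)\to M)$, and use primes for its bar construction. Choose $v\colon P'_0\to P_1$ such that $H(d_1v)$ is the augmentation of $M'$. Then $d_1vd'_1=0$, so there is a map $w\colon\Sigma P'_1\to X_1$ with $q_1w=\Sigma(vd'_1)$. The map $\delta=wq'_1\colon X'_1\to X_1$ satisfies $\delta\iota'_1=0$ and $q_1\delta=0$. Hence $1+\delta$ is an automorphism of the $1$-Postnikov system of $M\oplus M'$ which is the identity on the resolution.

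Give $M\oplus M'$ the $A_3$-structure $m_3=0$. Composing its second attaching map with $1+\delta$ adds $w\Sigma d'_2$. This map is killed by $q_1$, so it is given by a cochain $c\colon H(\Sigma P'_2)\to M$. Thus $m_3=0$ and $m_3=c$ (with the appropriate sign) have $2$-Postnikov systems which are isomorphic by the identity on the bar resolution.

If this isomorphism came from an $A_3$-map, then $g_1=\id$ and $c$ would be a coboundary. After changing $w$ by a cochain with values in $M$, we would have $w\Sigma d'_2=0$. Then the pullback of \eqref{nonsplit} along $v\colon Z'\to Z$ would split, where $Z'=\ker(H(P'_0)\to M')$. This is impossible, because $v$ induces the isomorphism
\[ \Ext^1(Z,-)\cong\Ext^2(M',-)\cong\Ext^1(Z',-). \]
So without extendability, inequivalent $A_3$-structures on a fixed module can have isomorphic Postnikov systems.
\end{example}

\appendix

\section{Triangle equivalences between stable module categories}

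In this appendix we compare the stable module categories of two truncated valuation rings. The case $m=2$, $e=1$ is Schlichting's example \cite{Sc}, with a larger residue field. Recall that $\mathbb W$ is the ring of Witt vectors of $\overline\F_p$.

\begin{prop}\label{close}
Let $m\geq2$ and $\lfloor m/2\rfloor\leq e\leq m$. Put $S=\mathbb W[[z]]$, $V_1=S/p$ and $V_2=S/(p-z^e)$. If $e\geq\lfloor2m/3\rfloor$ or $m\leq6$, there is a triangle equivalence, preserving each $J_a$, between the stable categories of finitely generated modules over $V_1/z^m$ and $V_2/z^m$.
\end{prop}

A \emph{matrix factorization} over $S$ or $V_i$ is a $\Z/2$-graded finite free module with an odd endomorphism $d$ such that $d^2=z^m$. The maps between two of them form a $\Z/2$-graded complex with differential $\partial$. Over a discrete valuation ring $V$, the cokernel of $d$ on the odd part gives a triangle equivalence from their homotopy category to the stable category of $V/z^m$ \cite{Ei,Bu}.

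The following lemma is modeled on the fact that the conductor of a curve, here $y^3=z^m$, annihilates its stable category of Cohen--Macaulay modules \cite{Wa}. We give a direct proof.

\begin{lemma}\label{trace}
Let $V$ be a discrete valuation ring and $e\geq\lfloor2m/3\rfloor$. Every map in the homotopy category of matrix factorizations over $V$ is isomorphic to a closed map $h\colon C\to D$ with the following property. There are odd endomorphisms $s_C$ and $s_D$ with $\partial s_C=z^e$ and $\partial s_D=z^e$ such that $s_Dh-hs_C$ is a boundary.
\end{lemma}
\begin{proof}
Every stable map is isomorphic to a surjection of $V/z^m$-modules. Write this as $\Lambda_0/\Lambda_2\to\Lambda_0/\Lambda_1$ for lattices $\Lambda_0\supset\Lambda_1\supset\Lambda_2\supset z^m\Lambda_0$ in a vector space $E$ over the fraction field. Put $\Lambda_{i+3}=z^m\Lambda_i$. We first show that in $\End(E)$ we can write
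\begin{equation}\label{sum}
z^e=a_0+a_1+a_2,\qquad a_i\Lambda_i\subset\Lambda_{i+2}.
\end{equation}
Under the trace form, the lattice $\sum_i\Hom(\Lambda_i,\Lambda_{i+2})$ is dual to $\bigcap_i\Hom(\Lambda_{i+2},\Lambda_i)$. If $b$ lies in the intersection, then $b^3\Lambda_6\subset\Lambda_0$, so $z^{2m}b^3$ preserves $\Lambda_0$. The eigenvalues of $b$ therefore have valuation at least $-2m/3$. So does $\tr(b)$, whose valuation is an integer or $\infty$. Hence $\tr(z^eb)\in V$, and \eqref{sum} follows.

Let $C$ and $D$ have even part $\Lambda_0$, and odd parts $\Lambda_2$ and $\Lambda_1$ respectively. Let $d$ be the inclusion on the odd part and $z^m$ on the even part, and let $h$ be the inclusion. Listing first the component on the even part, put
\[ s_C=\bigl(a_0,\ z^{-m}(a_1+a_2)\bigr),\qquad s_D=\bigl(a_0+a_2,\ z^{-m}a_1\bigr). \]
These are defined because $a_2\Lambda_2\subset\Lambda_3$ and $a_2\Lambda_0\subset\Lambda_1$. Both have boundary $z^e$. Finally $s_Dh-hs_C=(a_2,-z^{-m}a_2)$ is the boundary of the even map $(0,-z^{-m}a_2)$.
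\end{proof}

For $m\leq6$ we use the known structure of the preprojective algebra $\Pi$ of type $A_5$ over an algebraically closed field. Grade it by giving the arrows in one direction degree $0$ and the others degree $1$. The associated covering is the repetitive algebra of a tubular algebra, and every finite dimensional $\Pi$-module admits a grading (\cite{GS}; see also \cite{GLS}). By \cite{HR,GL}, the stable category of finite dimensional graded modules is then the bounded derived category of coherent sheaves on the weighted projective line of type $(2,3,6)$.

\begin{lemma}\label{lift}
For $r\leq5$, every finite dimensional module over the preprojective algebra of type $A_r$ over $\overline\F_p$ is the reduction of a $\mathbb W$-free module over the preprojective algebra over $\mathbb W$.
\end{lemma}
\begin{proof}
Extending by zero at the extra vertices, we may assume $r=5$. We may also assume that the module $Q$ is graded and indecomposable. Since the category of coherent sheaves is hereditary, $Q$ is projective or corresponds to a shift of a sheaf. In either case $\Ext^2(Q,Q)=0$ in graded modules. This group contains the obstructions to lifting from $\mathbb W/p^j$ to $\mathbb W/p^{j+1}$, so $Q$ lifts to $\mathbb W$.
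\end{proof}

\begin{proof}[Proof of Proposition \ref{close}]
Call a matrix factorization \emph{diagonal} if it is a finite sum of the rank one factorizations $\pm(z^a,z^{m-a})$ with $0<a<m$. These are closed under $\Sigma$, and over $V_i$ they represent all isomorphism classes. Over each of $S$, $V_1$ and $V_2$, the closed even maps between the rank one factorizations with exponents $a$ and $b$ form a free module on one generator. This generator is the same pair of signed powers of $z$ in all three cases. The boundaries are its multiples by $z^{\min(a,b,m-a,m-b)}$.

Let $\cK$ be the homotopy category of $\Z/2$-graded complexes of finite free modules over $V_1/z^e=V_2/z^e$. Reduction modulo $z^e$ is an exact functor from matrix factorizations over $V_i$ to $\cK$. It is faithful, because the complexes of maps are $z$-torsion free and $z^e$ kills their homology. By the previous paragraph, the two functors have the same image $\cT\subset\cK$ on diagonal objects. So $(\cT,\Sigma)$ carries two triangulations, and the triangles of both are distinguished in $\cK$. It suffices to show that each map $f\colon X\to Y$ in $\cT$ begins a triangle belonging to both.

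\emph{The case $e\geq\lfloor2m/3\rfloor$.} Let $X\xrightarrow{f}Y\xrightarrow{g_i}C_i\xrightarrow{h_i}\Sigma X$ belong to the $i$-th triangulation. There is a map $\gamma\colon C_2\to C_1$ in $\cK$ with $\gamma g_2=g_1$ and $h_1\gamma=h_2$. We will replace it by a map in $\cT$.

Work over $V_1$. An odd endomorphism $s_C$ with $\partial s_C=z^e$ defines a retraction
\[ \sigma_C\colon\cK(Z,C)\to\cT(Z,C), \]
natural in $Z\in\cT$, as follows. Lift a chain map to an even map $\beta$ over $V_1$, write $\partial\beta=z^e\kappa$, and take the class of the closed map $\beta-s_C\kappa$. This is well defined, since $\beta=\partial u$ gives $\partial u$ and $\beta=z^eu$ gives $\partial(s_Cu)$. If $s_Dh-hs_C$ is a boundary, then $\sigma_D(h\circ-)=h\circ\sigma_C(-)$, because $\kappa$ is closed.

By Lemma \ref{trace}, transported along an isomorphism of arrows, there are natural retractions $\sigma_{C_1}$ and $\sigma_{\Sigma X}$ which commute with $h_1$. The map $\gamma'=\sigma_{C_1}(\gamma)$ then lies in $\cT$ and satisfies $\gamma'g_2=g_1$ and $h_1\gamma'=h_2$. It is invertible by the five lemma. So the two triangles are isomorphic in $\cT$.

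\emph{The case $m\leq6$.} Let $\cT_S$ be the homotopy category of diagonal factorizations over $S$. Its groups of maps are finite free over $\mathbb W$, and they reduce modulo $p$ to those of $\cT$. The endomorphism ring of $\bigoplus_a(z^a,z^{m-a})$ in $\cT_S$ is the preprojective algebra of type $A_{m-1}$ over $\mathbb W$, the arrows being the generators between adjacent summands. By Lemma \ref{lift}, the cokernel of $\cT(-,f)$ lifts to a $\mathbb W$-free $\cT_S$-module. Lifting its presentation, we get a lift $\tilde f$ of $f$ such that the cokernel of $\cT_S(-,\tilde f)$ has no $p$-torsion.

Let $\tilde C$ be the cone of $\tilde f$ over $S$. By the long exact sequence, $[D,\tilde C]$ has no $p$-torsion for any diagonal $D$. Hence $[D,\tilde C]\to[D/p,\tilde C/p]$ is onto for every such $D$. Choose $D$ with an isomorphism $D/p\to\tilde C/p$, and lift this to a map $D\to\tilde C$, with cone $E$. The finitely generated $S$-module $[E,E]$ satisfies $[E,E]/p\subset[E/p,E/p]=0$. So $E=0$ by Nakayama's lemma.

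Thus $\tilde f$ begins a distinguished triangle of diagonal factorizations over $S$. Its base changes to $V_1$ and $V_2$ are distinguished and have the same image in $\cK$. This is the required triangle.
\end{proof}

\begin{thebibliography}{BKS}

\bibitem[ADS]{ADS} M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem[BP]{BP} W. Balderrama and P. Pstr\k{a}gowski, \emph{Unstable synthetic deformations II: Infinitesimal extensions}, arXiv:2601.08812.

\bibitem[BKS]{BKS} D. Benson, H. Krause and S. Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3621--3668.

\bibitem[Bi]{Bi} G. Biedermann, \emph{Interpolation categories for homology theories}, arXiv:math/0412388.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

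\bibitem[Ch]{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[GL]{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 193--253.

\bibitem[GS]{GS} C. Geiss and J. Schr\"oer, \emph{Varieties of modules over tubular algebras}, Colloq. Math. \textbf{95} (2003), 163--183.

\bibitem[GH]{GH} G. Granja and S. Hollander, \emph{Realizing modules over the homology of a DGA}, arXiv:0708.2235.

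\bibitem[HR]{HR} D. Happel and C. M. Ringel, \emph{The derived category of a tubular algebra}, Lecture Notes in Math. 1177, Springer, 1986, 156--180.

\bibitem[Ho]{Ho} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[Ke]{Ke} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[Lu]{Lu} J. Lurie, \emph{Spectral algebraic geometry}, book manuscript, 2018.

\bibitem[MR]{MR} F. Muro and O. Ravent\'os, \emph{Transfinite Adams representability}, arXiv:1304.3599.

\bibitem[PP]{PP} I. Patchkoria and P. Pstr\k{a}gowski, \emph{Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669.

\bibitem[PV]{PV} P. Pstr\k{a}gowski and P. VanKoughnett, \emph{Abstract Goerss--Hopkins theory}, arXiv:1904.08881.

\bibitem[Sa]{Sa} S. Sagave, \emph{Universal Toda brackets of ring spectra}, arXiv:math/0611808.

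\bibitem[Sc]{Sc} M. Schlichting, \emph{A note on $K$-theory and triangulated categories}, Invent. Math. \textbf{150} (2002), 111--116.

\bibitem[Wa]{Wa} H.-J. Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. \textbf{41} (1994), 587--608.

\bibitem[Wh]{Wh} J. H. C. Whitehead, \emph{Combinatorial homotopy. I}, Bull. Amer. Math. Soc. \textbf{55} (1949), 213--245.

\end{thebibliography}

\end{document}
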